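# A short bijective proof of Han's triple equidistribution theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han proved that the triples $(\mathrm{Iligne},\ \mathrm{sort}\circ\mathrm{Mc},\ \mathrm{El}\circ\mathrm{Mc})$ and $(\mathrm{Iligne},\ \mathrm{sort}\circ\mathrm{Ic},\ \mathrm{El}\circ\mathrm{Ic})$ are equidistributed on the symmetric group, where Mc is the major code and Ic is the inversion code. We give a short, self-contained bijective proof. It rests on one observation: if $i$ is a descent of exactly one of $\sigma^{-1}$ and $\mathrm{Mc}\,\sigma$, then exchanging the letters $i$ and $i+1$ in $\sigma$ exchanges the corresponding entries of the major code and preserves the descent set.

## 1. Introduction

For a word $w=w_1\cdots w_m$ of integers, let $\mathrm{Des}\,w=\{i<m: w_i>w_{i+1}\}$. Let $\mathrm{maj}\,w$ be the sum of the elements of $\mathrm{Des}\,w$, and let $\mathrm{sort}\,w$ be the nondecreasing rearrangement of $w$.

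For $\sigma\in\mathfrak S_n$, put $\mathrm{Iligne}\,\sigma=\mathrm{Des}\,\sigma^{-1}$. This is the set of $i$ such that $i+1$ stands to the left of $i$ in $\sigma$. Let $\sigma^{(i)}$ be the subword of $\sigma$ formed by the letters $\ge i$. We use two codes.

- The *major code* $\mathrm{Mc}\,\sigma$ has $i$-th entry $\mathrm{maj}\,\sigma^{(i)}-\mathrm{maj}\,\sigma^{(i+1)}$.
- The *inversion code* $\mathrm{Ic}\,\sigma$ has as $i$-th entry the number of letters greater than $i$ to the left of $i$. It is the Lehmer code of $\sigma^{-1}$.

As we recall in Section 2, both are bijections from $\mathfrak S_n$ onto the *subdiagonal* words $c_1\cdots c_n$, those with $0\le c_i\le n-i$. Following Han, define El on subdiagonal words by
$$\mathrm{El}(\mathrm{Mc}\,\sigma)=\mathrm{Des}\,\sigma .$$

**Theorem 1** (Han [6, Theorem 1]). *The triples*
$$(\mathrm{Iligne},\ \mathrm{sort}\circ\mathrm{Mc},\ \mathrm{El}\circ\mathrm{Mc})\quad\text{and}\quad(\mathrm{Iligne},\ \mathrm{sort}\circ\mathrm{Ic},\ \mathrm{El}\circ\mathrm{Ic})$$
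*are equidistributed on $\mathfrak S_n$.*

### Previous work

Theorem 1 unifies several refinements of MacMahon's equidistribution of the major index and the inversion number [8]. These are due to Foata and Schützenberger [5], who used Foata's bijection [3], to Skandera [11], to Foata and Han [4], and to Hivert, Novelli and Thibon [7]. The last of these is Theorem 1 without the third statistic. Later, Dzhumadil'daev [2] refined the equidistribution of the two codes by right-to-left maxima, and Novick [9] gave an insertion proof of the Foata–Schützenberger theorem.

The only earlier proof of the full Theorem 1 that I know is Han's. It has three parts.

1. It shows that, for a shuffle of $12\cdots k$ with a word of larger letters, sorting the first $k$ entries of the major code preserves the descent set [6, Lemmas 3–5]. This takes an extremal argument, a four-step algorithm and a case analysis of that algorithm.
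2. It builds a bijection on each set of iterated shuffles [6, Lemmas 6–7]. Bijectivity is imported from [7, Lemma 6.5], the main step in the theorem of Hivert, Novelli and Thibon.
3. It passes from shuffles to inverse descent classes by inclusion–exclusion.

### What is new

The idea that certain rearrangements of the major code preserve the descent set is Han's. We show that it suffices to understand a single adjacent exchange (Lemma 4). The resulting proof uses no shuffle classes, no inclusion–exclusion and no outside result, and it gives an explicit bijection of $\mathfrak S_n$ for Theorem 1.

It also proves more. If $\mathrm{Mc}\,\sigma=c_1\cdots c_n$, replace each letter $i$ of $\sigma$ by $c_i$ to obtain the word
$$a(\sigma)=c_{\sigma(1)}c_{\sigma(2)}\cdots c_{\sigma(n)} .$$

**Theorem 2.** *There is an explicit bijection $\psi:\mathfrak S_n\to\mathfrak S_n$ such that*
$$a(\psi\sigma)=a(\sigma),\qquad \mathrm{Des}\,\psi\sigma=\mathrm{Des}\,\sigma,\qquad \mathrm{Des}(\mathrm{Mc}\,\psi\sigma)=\mathrm{Des}\,\sigma^{-1}.$$

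Theorem 1 requires only that $\psi$ preserve the multiset of entries of $a(\sigma)$. Theorem 2 preserves the word itself.

## 2. Inserting a smallest letter

This section is classical; see Carlitz [1], Rawlings [10] and [7, Section 6]. We include the proofs.

Let $\beta$ be a word with $m$ distinct letters. For $0\le s\le m$, *slot $s$* is the place just after the first $s$ letters. Let $e(s)$ be the number of descents of $\beta$ greater than $s$.

Insert in slot $s$ a letter smaller than all letters of $\beta$. The descents less than $s$ stay, the descents greater than $s$ each increase by one, and $s$ is a descent of the new word unless $s=0$. There are no other descents. So the major index increases by
$$
f(s)=\begin{cases} e(s) & \text{if } s\in\mathrm{Des}\,\beta,\\ e(s)+s & \text{otherwise.}\end{cases}\tag{1}
$$

**Lemma 3.** *Let $s<t$. Then $f(s)>f(t)$ if $t\in\mathrm{Des}\,\beta$, and $f(s)<f(t)$ otherwise.*

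*Proof.* If $t$ is a descent, then $f(s)\ge e(s)>e(t)=f(t)$. If not, then $e(s)-e(t)<t-s$, so $f(s)\le e(s)+s<e(t)+t=f(t)$. ∎

Since $0\le f(s)\le m$, the map $f$ permutes $\{0,\dots,m\}$.

Now build $\sigma$ by inserting $n,n-1,\dots,1$ in turn. If $i$ goes into slot $s$ of $\beta=\sigma^{(i+1)}$, then the $i$-th entries of $\mathrm{Ic}\,\sigma$ and $\mathrm{Mc}\,\sigma$ are $s$ and $f(s)$ respectively. Hence both codes are bijections onto the subdiagonal words. Moreover, $i$ lands to the right of $i+1$ exactly when its slot number exceeds the one used for $i+1$. Thus
$$\mathrm{Iligne}\,\sigma=\mathrm{Des}(\mathrm{Ic}\,\sigma).\tag{2}$$

## 3. The exchange lemma

Identity (2) can fail when Ic is replaced by Mc. The next lemma describes what happens when it does.

**Lemma 4.** *Suppose that $i$ lies in exactly one of $\mathrm{Des}\,\sigma^{-1}$ and $\mathrm{Des}(\mathrm{Mc}\,\sigma)$. Then:*

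(a) *exchanging the letters $i$ and $i+1$ in $\sigma$ preserves $\mathrm{Des}\,\sigma$, and its effect on $\mathrm{Mc}\,\sigma$ is to exchange the $i$-th and $(i+1)$-st entries;*

(b) *these two entries are different.*

*Proof.* Call the two permutations related by the exchange $u$ and $v$, where $i$ is to the left of $i+1$ in $u$. Put $c=\mathrm{Mc}\,u$ and $d=\mathrm{Mc}\,v$. Whether $\sigma=u$ or $\sigma=v$, the hypothesis implies
$$c_i>c_{i+1}\quad\text{or}\quad d_i\le d_{i+1}.\tag{3}$$
Let $\beta=u^{(i+2)}=v^{(i+2)}$, with $e$ and $f$ as in Section 2. Let $s\le t$ be the slots of $\beta$ that $i$ and $i+1$ occupy in $u$. Then $c_{i+1}=f(t)$ and $d_{i+1}=f(s)$.

Suppose $s=t$. Then $u^{(i)}$ and $v^{(i)}$ arise by inserting $i$ in slots $s$ and $s+1$ of the same word $u^{(i+1)}$. In that word, $s$ is zero or a descent, $s+1$ is not a descent, and exactly $e(s)$ descents lie further right. By (1),
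$$c_i=e(s)\le f(s)=c_{i+1},\qquad d_i=e(s)+s+1>f(s)=d_{i+1},$$
contrary to (3).

So $s<t$, and a larger letter separates $i$ from $i+1$. Hence $\mathrm{Des}\,u^{(j)}=\mathrm{Des}\,v^{(j)}$ for every $j\ne i+1$. It follows that
$$\mathrm{Des}\,u=\mathrm{Des}\,v,\qquad c_j=d_j\quad(j\ne i,i+1),\qquad c_i+c_{i+1}=d_i+d_{i+1}.$$

Let $\varepsilon=0$ if $t\in\mathrm{Des}\,\beta$, and $\varepsilon=1$ otherwise. Inserting $i+1$ in slot $t$ of $\beta$ does not change whether $s$ is a descent, and it raises the number of descents greater than $s$ by $\varepsilon$. So $c_i=f(s)+\varepsilon$ by (1), and therefore
$$(c_i,c_{i+1})=(f(s)+\varepsilon,\ f(t)),\qquad (d_i,d_{i+1})=(f(t)+\varepsilon,\ f(s)).$$
If $\varepsilon=1$, Lemma 3 gives $f(s)<f(t)$, again contrary to (3). So $\varepsilon=0$, which proves (a). Lemma 3 now gives $f(s)>f(t)$, which proves (b). ∎

## 4. Changing the order of an alphabet

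The next lemma is a bijective form of a familiar principle from Stanley's theory of $P$-partitions [12]: the distribution of descent sets over the linear extensions of a labelled poset depends only on how the labelling orders comparable pairs. We claim no novelty for it.

A *listing* of a finite set $X$ is a word containing each element of $X$ once. We write $\mathrm{Des}_\prec$ for the descent set with respect to a total order $\prec$.

**Lemma 5.** *Let $<$ and $\prec$ be total orders on $X$, and call a pair discordant if the two orders disagree on it. Let $L$ be a set of listings of $X$ that is closed under exchanging two adjacent entries forming a discordant pair. Then there is a bijection $\theta:L\to L$ with $\mathrm{Des}_\prec\,\theta(w)=\mathrm{Des}_<\,w$.*

*Proof.* Use induction on the number of discordant pairs. If there are none, take the identity. Otherwise some pair $\{x,y\}$ that is consecutive in $<$ is discordant. Take the first such pair, and let $<'$ be the order obtained from $<$ by reversing it.

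Let $T(w)$ be $w$ with $x$ and $y$ exchanged if they are adjacent in $w$, and let $T(w)=w$ otherwise. Then $T$ is an involution of $L$, and
$$\mathrm{Des}_{<'}\,T(w)=\mathrm{Des}_<\,w .$$
Indeed, if $x$ and $y$ are not adjacent, no comparison of neighbours changes. If they are adjacent, we have exchanged their names in both the word and the order.

The discordant pairs of $<'$ and $\prec$ are the old ones other than $\{x,y\}$. Induction gives a bijection $\theta'$ for these two orders, and we take $\theta=\theta'\circ T$. ∎

## 5. Proofs of the theorems

*Proof of Theorem 2.* Fix a word $a=a_1\cdots a_n$ and a set $D$, and let
$$L=\{\sigma^{-1}:\ a(\sigma)=a,\ \mathrm{Des}\,\sigma=D\}.$$
For $w=\sigma^{-1}\in L$ we have $\mathrm{Mc}\,\sigma=a_{w_1}\cdots a_{w_n}$. Besides the usual order $<$ on $\{1,\dots,n\}$, consider the order
$$p\prec q\iff a_p<a_q,\ \text{ or }\ a_p=a_q\text{ and }p<q .$$
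If $a_{w_i}=a_{w_{i+1}}$, then Lemma 4(b) forces $w_i<w_{i+1}$, so $w_i\prec w_{i+1}$. Thus ties create no descents, and
$$\mathrm{Des}_\prec\,w=\mathrm{Des}(\mathrm{Mc}\,\sigma).\tag{4}$$

Suppose that $\{w_i,w_{i+1}\}$ is discordant. By (4), this is the hypothesis of Lemma 4. Exchanging $w_i$ and $w_{i+1}$ in $w$ exchanges the letters $i$ and $i+1$ in $\sigma$. By Lemma 4(a), the descent set of $\sigma$ is unchanged. The two letters trade both their positions and their code entries, so $a(\sigma)$ is unchanged too. Hence the new word lies in $L$.

Lemma 5 therefore gives a bijection $\theta$ of $L$. Put $\psi\sigma=\big(\theta(\sigma^{-1})\big)^{-1}$. The sets $L$ partition $\mathfrak S_n$, so $\psi$ is a bijection that preserves $a(\sigma)$ and $\mathrm{Des}\,\sigma$. By (4),
$$\mathrm{Des}(\mathrm{Mc}\,\psi\sigma)=\mathrm{Des}_\prec\,\theta(\sigma^{-1})=\mathrm{Des}\,\sigma^{-1}.\qquad∎$$

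*Proof of Theorem 1.* Define a bijection $\sigma\mapsto\tau$ of $\mathfrak S_n$ by $\mathrm{Ic}\,\tau=\mathrm{Mc}\,\psi\sigma$. By (2), Theorem 2 and the definition of El,
$$
\begin{aligned}
\mathrm{Iligne}\,\tau&=\mathrm{Des}(\mathrm{Mc}\,\psi\sigma)=\mathrm{Iligne}\,\sigma,\\
\mathrm{sort}(\mathrm{Ic}\,\tau)&=\mathrm{sort}\,a(\psi\sigma)=\mathrm{sort}\,a(\sigma)=\mathrm{sort}(\mathrm{Mc}\,\sigma),\\
\mathrm{El}(\mathrm{Ic}\,\tau)&=\mathrm{Des}\,\psi\sigma=\mathrm{Des}\,\sigma=\mathrm{El}(\mathrm{Mc}\,\sigma).\qquad∎
\end{aligned}
$$

## 6. An example and a remark

Unwinding the induction in Lemma 5 gives the following rule. Start with $w=\sigma^{-1}$. Sort the list $1,2,\dots,n$ by the keys $a_1,\dots,a_n$, always exchanging the leftmost adjacent pair whose keys strictly decrease. Whenever two numbers are exchanged in the list, exchange them in $w$ too if they are adjacent there. At the end, $\mathrm{Ic}\,\tau=a_{w_1}\cdots a_{w_n}$. This takes at most $\binom n2$ steps.

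**Example.** Let $\sigma=935721468$. Then
$$\mathrm{Mc}\,\sigma=501012010,\qquad a(\sigma)=011005021,\qquad \sigma^{-1}=652738491 .$$
The sort exchanges the pairs $34,\ 24,\ 35,\ \mathbf{25},\ 67,\ \mathbf{37},\ 27,\ 68,\ 69,\ 89$, in this order. Only the two bold pairs act on $w$, which becomes $625378491$. Hence
$$\psi\sigma=924731568,\qquad \mathrm{Ic}\,\tau=\mathrm{Mc}\,\psi\sigma=510102010,\qquad \tau=325471968 .$$
The first triple of Theorem 1 at $\sigma$ and the second at $\tau$ both equal
$$\big(\{1,2,4,6,8\},\ 000011125,\ \{1,4,5\}\big).$$

**Remark.** The bijection $\sigma\mapsto\tau$ also preserves the set of letters that are right-to-left maxima, so this set can be added to Theorem 1 as a fourth statistic (compare [2]). In Lemma 4 the slot $t$ is a descent of $\beta$, so both exchanged letters have a larger letter to their right. Hence $\psi$ preserves the right-to-left maxima. Furthermore, $i$ is a right-to-left maximum exactly when it is inserted in the last slot. Since $f(m)=m$, this means that the $i$-th code entry is $n-i$, for either code. So $\psi\sigma$ and $\tau$ have the same right-to-left maxima.

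## References

1. L. Carlitz, A combinatorial property of $q$-Eulerian numbers, *Amer. Math. Monthly* 82 (1975), 51–54.
2. A. Dzhumadil'daev, MacMahon's theorem for a set of permutations with given descent indices and right-maximal records, *Electron. J. Combin.* 17 (2010), #R34.
3. D. Foata, On the Netto inversion number of a sequence, *Proc. Amer. Math. Soc.* 19 (1968), 236–240.
4. D. Foata and G.-N. Han, Une nouvelle transformation pour les statistiques Euler-mahoniennes ensemblistes, *Moscow Math. J.* 4 (2004), 131–152.
5. D. Foata and M.-P. Schützenberger, Major index and inversion number of permutations, *Math. Nachr.* 83 (1978), 143–159.
6. G.-N. Han, Euler-Mahonian triple set-valued statistics on permutations, *European J. Combin.* 29 (2008); arXiv:math/0703102.
7. F. Hivert, J.-C. Novelli and J.-Y. Thibon, Multivariate generalizations of the Foata–Schützenberger equidistribution, *DMTCS Proc.* AG (2006), 289–300; arXiv:math/0605060.
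8. P. A. MacMahon, *Combinatory Analysis*, Cambridge University Press, 1915–1916.
9. M. Novick, A bijective proof of a major index theorem of Garsia and Gessel, *Electron. J. Combin.* 17 (2010), #R64.
10. D. Rawlings, Generalized Worpitzky identities with applications to permutation enumeration, *European J. Combin.* 2 (1981), 67–78.
11. M. Skandera, An Eulerian partner for inversions, *Sém. Lothar. Combin.* 46 (2001), B46d.
12. R. P. Stanley, *Ordered Structures and Partitions*, Mem. Amer. Math. Soc. 119, 1972.

Numbered statements in [6] and [7] refer to the arXiv versions.
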